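\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dC}{\mathbb C}
\newcommand{\dR}{\mathbb R}
\newcommand{\cmr}{\dC\setminus\dR}
\newcommand{\sH}{\mathfrak H}
\newcommand{\sG}{\mathfrak G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\st}{\mathfrak t}
\newcommand{\sr}{\mathfrak r}
\newcommand{\sm}{\mathfrak m}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Nonclosable forms and renormalization of Weyl families]
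{Unitary boundary pairs, nonclosable forms\\ and renormalization of Weyl families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Boundary triple, Weyl function, Nevanlinna family, nonclosable form,
generalized resolvent, Zaremba problem}
\subjclass[2020]{Primary 47B25, 47A56; Secondary 47A07, 47A20, 35J25}

\begin{abstract}
Let $M$ be the Weyl family of a unitary boundary pair and let $A_0=\ker\Gamma_0$.
Derkach, Hassi and Malamud proved that $A_0$ is essentially selfadjoint exactly when
the forms generated by $\IM M(\lambda)$ are closable, and that their closures then
have a common domain. We remove the closability hypothesis. For every Nevanlinna
family the closed regular parts of these forms have a common domain and satisfy a
sharp Harnack inequality, while the singular ranks are the deficiency indices of
$A_0$. Moreover, every Nevanlinna family has the form
$G^{-*}(E+M_0(\lambda))G^{-1}$, where $G$ is bounded, $E$ is symmetric and $M_0$ is
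a Nevanlinna function with bounded values. Suitably normalized, these representations
correspond bijectively to the generalized resolvents of $A_0$, and $E$ is selfadjoint
precisely for the canonical ones. In particular, the renormalization of a form domain
invariant function is always a Nevanlinna function, which answers a question of the
same authors. Nonclosable forms are shown to occur for the planar Zaremba problem and
for domains with slits.
\end{abstract}

\maketitle

\section{Basic notions and a survey of the results}

\subsection{Unitary boundary pairs and Weyl families}
All Hilbert spaces are complex and separable, and inner products are linear in the
first argument. Operators are identified with their graphs. Inverses and products are
taken in the sense of linear relations, and $G^{-*}=(G^*)^{-1}$. For a symmetric
relation $T$ put $n_\pm(T)=\dim\ker(T^*\mp i)$.

Let $\sH$ and $\cH$ be Hilbert spaces. Elements of $\sH^2\times\cH^2$ will always be
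written as $x=(f,f',h,h')$ and $y=(g,g',k,k')$. Put
\[
 \omega(x,y)=(f',g)-(f,g')-(h',k)+(h,k'),
\]
and denote by $\Gamma^\omega$ the $\omega$-orthogonal complement of a linear subspace
$\Gamma\subset\sH^2\times\cH^2$. The relation $\Gamma$ is \emph{isometric} if
$\Gamma\subset\Gamma^\omega$, that is, if Green's identity holds on it. It is
\emph{unitary} if $\Gamma=\Gamma^\omega$. In the latter case $\{\cH,\Gamma\}$ is
called a \emph{unitary boundary pair} for $A^*$, where $A=\ker\Gamma$, and a
\emph{unitary boundary triple} if $\Gamma:\sH^2\to\cH^2$ is single-valued; see
\cite{DHMS06,DHM17}. Set
\[
 \Gamma_0=\{\{\{f,f'\},h\}:\,x\in\Gamma\},\qquad A_0=\ker\Gamma_0 .
\]
The relation $A_0$ is symmetric, but not necessarily closed. For $\lambda\in\cmr$ the
\emph{Weyl family} and the \emph{$\gamma$-field} of an isometric $\Gamma$ are
\[
 M(\lambda)=\{\{h,h'\}:(f,\lambda f,h,h')\in\Gamma\},\qquad
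 \gamma(\lambda)=\{\{h,f\}:(f,\lambda f,h,h')\in\Gamma\}.
\]
Green's identity shows that $\gamma(\lambda)$ is an operator and that
\begin{equation}\label{eq:t}
 \st_\lambda[h]:=\frac{\IM(h',h)}{\IM\lambda}=\|\gamma(\lambda)h\|^2,
 \qquad \{h,h'\}\in M(\lambda).
\end{equation}
Thus $\st_\lambda$ is a nonnegative form on $\dom M(\lambda)$ which depends on $M$
only.

A \emph{Nevanlinna family} is a family of relations $M(\lambda)=M(\bar\lambda)^*$,
$\lambda\in\cmr$, which on $\dC_+$ is maximal dissipative and holomorphic in the
resolvent sense. Those whose values are bounded everywhere defined operators in $\cH$
form the class $\cR[\cH]$. By \cite[Theorem 3.9]{DHMS06} the Weyl families of unitary
boundary pairs are exactly the Nevanlinna families. The results below therefore apply
to all Nevanlinna families.

\subsection{$ES$-generalized boundary triples}
A unitary boundary pair or triple is \emph{$ES$-generalized} if $A_0$ is essentially
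selfadjoint. Our starting point is the following theorem.

\begin{theorem}[{\cite[Theorems 1.13 and 5.26]{DHM17}}]\label{th:old}
A unitary boundary triple is $ES$-generalized if and only if $\st_i$ and $\st_{-i}$
are closable. In that case every $\st_\lambda$ is closable and
$\dom\overline{\st_\lambda}=\ran\overline{\Gamma_0}$.
\end{theorem}

A family with the latter property is called \emph{form domain invariant}. The Weyl
function of an $ES$-generalized triple can be written as
\begin{equation}\label{eq:rep}
 M(\lambda)=G^{-*}(E+M_0(\lambda))G^{-1},\qquad \lambda\in\cmr,
\end{equation}
with $G$ bounded and injective, $E$ closed and symmetric, and $M_0\in\cR[\cH]$
\cite[Theorem 5.31, Proposition 5.33]{DHM17}. Whether $E+M_0$ is a Nevanlinna
function, i.e. whether $E$ is selfadjoint, was left open in
\cite[Remark 5.34]{DHM17}. All references to \cite{DHM17} concern the arXiv text of
June 2017.

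\subsection{Form domain invariance without closability}

\begin{definition}
Let $\st$ be a nonnegative form in $\cH$. Its \emph{closed regular part} is
\[
 \sr[h]=\inf\Bigl\{\liminf_{n\to\infty}\st[h_n]:\ h_n\in\dom\st,\ h_n\to h\Bigr\},
 \qquad \dom\sr=\{h:\sr[h]<\infty\}.
\]
Its \emph{singular rank} $s(\st)$ is the dimension of the kernel of the natural map
into $\cH$ from the completion of $\dom\st$ in the norm $(\st[h]+\|h\|^2)^{1/2}$.
\end{definition}

The form $\sr$ is the closure of the regular part of $\st$ in the sense of Simon
\cite{Si78}; see also \cite{HSS09}. The form $\st$ is closable if and only if
$s(\st)=0$, and then $\sr=\overline\st$. Write $\sr_\lambda$ for the closed regular
part of $\st_\lambda$.

\begin{theorem}\label{th:A}
Let $\{\cH,\Gamma\}$ be an arbitrary unitary boundary pair. Then:
\begin{enumerate}
\item[(i)] $s(\st_\lambda)=n_\pm(A_0)$ for all $\lambda\in\dC_\pm$;
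\item[(ii)] $\dom\sr_\lambda=\dom\overline{\gamma(\lambda)}=\ran\overline{\Gamma_0}$
for all $\lambda\in\cmr$;
\item[(iii)] for all $\lambda,\mu\in\cmr$ one has $\sr_{\bar\lambda}=\sr_\lambda$ and
\[
 \sr_\lambda\le c(\lambda,\mu)^2\,\sr_\mu,\qquad
 c(\lambda,\mu)=\frac{|\lambda-\mu|+|\lambda-\bar\mu|}{2|\IM\lambda|},
\]
and no smaller constant works for all pairs;
\item[(iv)] $A_0$ is closed if and only if $\sr_\lambda$ is bounded on its domain.
\end{enumerate}
\end{theorem}

Theorem \ref{th:old} is the case $n_\pm(A_0)=0$ of (i) and (ii). In general the two
singular ranks are unrelated.

\begin{example}\label{ex:indices}
In $L^2(\dR_+)$ let $D=i\,d/dx$ on $H^1_0(\dR_+)$, a maximal dissipative operator.
Put $M(\lambda)=D+\lambda$ on $\dC_+$ and $M(\lambda)=D^*+\lambda$ on $\dC_-$. Then
\[
 \st_\lambda[h]=\|h\|^2\quad(\lambda\in\dC_+),\qquad
 \st_\lambda[h]=\|h\|^2+\frac{|h(0)|^2}{2|\IM\lambda|}\quad(\lambda\in\dC_-).
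\]
So the singular ranks in $\dC_+$ and $\dC_-$ are $0$ and $1$. For $-M(-\lambda)$ they
are $1$ and $0$. Orthogonal sums of copies of these two functions and of the scalar
function $\lambda$ realize every pair in $\{0,1,\dots,\infty\}^2$.
\end{example}

\subsection{Renormalizations and generalized resolvents}
To extend \eqref{eq:rep} to all Nevanlinna families we allow $G$ to have a kernel.

\begin{definition}\label{def:ren}
A \emph{renormalization} of a Nevanlinna family $M$ in $\cH$ is a collection
$\{\cK,G,E,M_0\}$ such that:
\begin{enumerate}
\item[(a)] $\cK$ is a Hilbert space, $G:\cK\to\cH$ is bounded, $E$ is a closed densely
defined symmetric operator in $\cK$, and $\ker G\cap\dom E=\{0\}$;
\item[(b)] $M_0\in\cR[\cK]$ and $M_0(i)=i(I-G^*G)$;
\item[(c)] \eqref{eq:rep} holds, that is,
\[
 M(\lambda)=\{\{Gu,h'\}:\ u\in\dom E,\ (E+M_0(\lambda))u=G^*h'\}.
\]
\end{enumerate}
Two renormalizations are \emph{equivalent} if there is a unitary $V:\cK\to\cK'$ with
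$G'V=G$, $E'V=VE$ and $M_0'(\lambda)V=VM_0(\lambda)$.
\end{definition}

Condition (b) normalizes the requirement that $G^*G+\IM M_0(i)$ be boundedly
invertible. Indeed, under that requirement put $T=(G^*G+\IM M_0(i))^{-1/2}$. Then
\begin{equation}\label{eq:norm}
 GT,\qquad T(E+\RE M_0(i))T,\qquad T(M_0(\cdot)-\RE M_0(i))T
\end{equation}
satisfy (b) and give the same right-hand side in \eqref{eq:rep}.

By (a), a renormalization defines forms with the constant domain $G(\dom E)$:
\[
 \sm_\lambda[Gu,Gv]=((E+M_0(\lambda))u,v),\qquad u,v\in\dom E .
\]
Each $\lambda\mapsto\sm_\lambda[h,h]$ is a scalar Nevanlinna function. By (c),
$\{h,h'\}\in M(\lambda)$ if and only if $h\in G(\dom E)$ and
$\sm_\lambda[h,k]=(h',k)$ for all $k\in G(\dom E)$.

A \emph{generalized resolvent} of $A_0$ is a function
$\bR(\lambda)=P_\sH(B-\lambda)^{-1}|_\sH$, where $B\supset A_0$ is a selfadjoint
relation in a Hilbert space $\sG\supset\sH$. It is \emph{canonical} if one can take
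$\sG=\sH$. The main result of the paper is the following.

\begin{theorem}\label{th:B}
Let $\{\cH,\Gamma\}$ be an arbitrary unitary boundary pair with Weyl family $M$. Then:
\begin{enumerate}
\item[(i)] $M$ has a renormalization. Every renormalization satisfies
$G(\dom E)=\ran\Gamma_0$, and the formula
\begin{equation}\label{eq:param}
 \sm_\lambda[h,k]=(h',k)-(f'-\lambda f,g)
 +\bigl(\bR(\lambda)(f'-\lambda f),\,g'-\bar\lambda g\bigr),\qquad x,y\in\Gamma,
\end{equation}
defines a bijection between the equivalence classes of renormalizations of $M$ and
the generalized resolvents $\bR$ of $A_0$;
\item[(ii)] $E$ is selfadjoint if and only if $\bR$ is canonical;
\item[(iii)] every renormalization satisfies $\ran G=\ran\overline{\Gamma_0}$ and
\begin{equation}\label{eq:index}
 \dim\ker G=n_+(A_0)+n_-(E)=n_-(A_0)+n_+(E);
\end{equation}
\item[(iv)] the least possible value of $\dim\ker G$ is $\max\{n_+(A_0),n_-(A_0)\}$,
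and it is attained with a maximal symmetric $E$.
\end{enumerate}
\end{theorem}

In particular, every Nevanlinna family comes from a holomorphic family of forms with
constant domain, even when the domains $\dom M(\lambda)$ intersect trivially.
Together the two theorems give criteria in terms of $M$ alone.

\begin{corollary}\label{cor:C}
Let $M$ be a Nevanlinna family.
\begin{enumerate}
\item[(i)] The renormalization of $M$ is unique up to equivalence if and only if
$\st_\lambda$ is closable for at least one $\lambda\in\cmr$.
\item[(ii)] A renormalization with $E=E^*$ exists if and only if
$s(\st_i)=s(\st_{-i})$. For any such renormalization $\dim\ker G$ is this common
value, and for every $\lambda\in\cmr$ the space $\cK$, with an equivalent norm, is the
completion of $\dom\st_\lambda$, the natural map into $\cH$ being $G$.
\item[(iii)] A renormalization with injective $G$ exists if and only if $\st_i$ and
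$\st_{-i}$ are closable. It is then unique and $E=E^*$.
\end{enumerate}
\end{corollary}

The next statement answers the question from \cite[Remark 5.34]{DHM17} for every
choice of the renormalizing operator. Its converse part differs from that in
\cite[Proposition 5.33]{DHM17}, where the right-hand side of \eqref{eq:rep} is assumed
to be a Nevanlinna function.

\begin{theorem}\label{th:D}
Let $M$ be a form domain invariant Nevanlinna family, and let $G_1$ be a bounded
injective operator from a Hilbert space $\cK_1$ to $\cH$ with
$\ran G_1=\dom\overline{\st_i}$. Then
\[
 \overline{G_1^*M(\lambda)G_1}=E_1+M_1(\lambda),\qquad
 E_1=E_1^*,\quad M_1\in\cR[\cK_1].
\]
Conversely, let $G:\cK\to\cH$ be bounded and injective, let $E$ be a selfadjoint
operator in $\cK$, let $M_0\in\cR[\cK]$, and let $G^*G+\IM M_0(i)$ be boundedly
invertible. Then \eqref{eq:rep} defines a form domain invariant Nevanlinna family with
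form domain $\ran G$.
\end{theorem}

\subsection{Related work and plan of the paper}
Theorem \ref{th:A} rests on the description of $\gamma(\lambda)^*$ and
$\overline{\gamma(\lambda)}$ in \cite[Propositions 5.3 and 5.6]{DHM17}, which is
reproved for pairs in Lemma \ref{lem:closure}. Harnack's inequality was applied to
form domain invariant functions in \cite{DHM15}. For Stieltjes and inverse Stieltjes
families, Arlinski\u{\i} and Hassi \cite{AH21} obtained closed sectorial forms with
constant domain. No sectoriality is available here. The idea of treating a nonclosable
form through a noninjective map $G$ is due to Arendt and ter Elst \cite{AtE12}.
Describing all solutions of a problem by generalized resolvents is Kre\u{\i}n's
classical method for moment and interpolation problems; cf. \cite{De07}.

Section \ref{sec:prel} contains preliminaries. Theorem \ref{th:A} is proved in Section
\ref{sec:forms}, and the results on renormalizations in Section \ref{sec:ren}. In
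Section \ref{sec:lap} we compute the singular rank for planar Laplacians with
Dirichlet data on arcs. This shows that the Zaremba triple of \cite{DHM17} need not be
$ES$-generalized, contrary to a statement made there. It also settles the question on
rough domains in \cite[Remark 7.17]{DHM17}.

\section{Preliminary facts}\label{sec:prel}

Standard results on linear relations can be found in \cite{BHS20}. The \emph{main
transform} of $\Gamma$ is the relation $\{\{(f,h),(f',-h')\}:x\in\Gamma\}$ in
$\sH\oplus\cH$. It is symmetric (selfadjoint) exactly when $\Gamma$ is isometric
(unitary). Hence, for unitary $\Gamma$ and $\lambda\in\cmr$,
\begin{equation}\label{eq:iso}
 x\mapsto(f'-\lambda f,\ h'+\lambda h)\quad
 \text{is a homeomorphism of $\Gamma$ onto $\sH\oplus\cH$.}
\end{equation}
A unitary pair is \emph{minimal} if the subspaces $\ran\gamma(\lambda)$ span a dense
subspace of $\sH$. Two minimal pairs with the same Weyl family differ only by a unitary
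identification of the spaces $\sH$ \cite[Theorem 3.9]{DHMS06}.

For a selfadjoint relation $B$ in $\sG$ put
\begin{equation}\label{eq:N}
 R(\lambda)=(B-\lambda)^{-1},\qquad N(\lambda)=\lambda+(1+\lambda^2)R(\lambda).
\end{equation}
Then $N\in\cR[\sG]$ and $N(i)=iI$. By the Nevanlinna integral representation and
Naimark's dilation theorem, every $M_0\in\cR[\cK]$ with $\RE M_0(i)=0$ has the form
$M_0=C^*N(\cdot)C$ for some $\sG$, $B$ and a bounded $C:\cK\to\sG$.

If $\Gamma\subset\sG_1^2\times\cH^2$ and $S$ is a relation in $\sG_2$, then
$\Gamma\oplus S$ denotes the sum of $\Gamma$ and $\{(f,f',0,0):\{f,f'\}\in S\}$ in
$(\sG_1\oplus\sG_2)^2\times\cH^2$. If $\Gamma$ is isometric and $S$ is symmetric, then
$\Gamma\oplus S$ and $\Gamma$ have the same Weyl family, because $S$ has no nonreal
eigenvalues.

\begin{lemma}\label{lem:split}
Let $\Gamma'\subset\sG^2\times\cH^2$ be a closed isometric relation whose Weyl family
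$M$ is a Nevanlinna family. Then $\sG=\sG_1\oplus\sG_2$ and $\Gamma'=\Gamma''\oplus S$,
where $\{\cH,\Gamma''\}$ is a minimal unitary pair over $\sG_1$ with Weyl family $M$
and $S$ is symmetric in $\sG_2$. If $\Gamma'$ is unitary, then $S$ is selfadjoint.
\end{lemma}

\begin{proof}
Let $T$ be the main transform of $\Gamma'$. Since $\ran(M(\lambda)+\lambda)=\cH$, one
has $\cH\subset\ran(T-\lambda)$ for all $\lambda\in\cmr$. Take a selfadjoint extension
$\widehat T$ of $T$, possibly in a larger space. Let $\mathcal M$ be the closed span of
$\cH$ and all subspaces $(\widehat T-\lambda)^{-1}\cH=(T-\lambda)^{-1}\cH$. It reduces
$\widehat T$, and $\mathcal M=\sG_1\oplus\cH$, where $\sG_1$ is the closed span of the
ranges of the $\gamma$-field of $\Gamma'$.

If $w=(T-\lambda)^{-1}h$ with $h\in\cH$, then $(\lambda-i)w+h\in\ran(T-i)$. So
$w\in\ran(T-i)$ for $\lambda\ne i$, and by continuity also for $\lambda=i$, since this
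range is closed. Hence $\mathcal M\subset\ran(T-i)$, and the selfadjoint part $T_1$ of
$\widehat T$ in $\mathcal M$ is contained in $T$. From $T_1\subset T\subset\widehat T$
we get $T=T_1\oplus S$ with $S$ symmetric in $\sG\ominus\sG_1$. If $T$ is selfadjoint,
so is $S$. It remains to invert the main transform.
\end{proof}

\section{Regular parts and singular ranks}\label{sec:forms}

Throughout this section $\Gamma$ is unitary and $\Gamma^\circ=\{y\in\Gamma:k=0\}$. Thus
$A_0=\{\{g,g'\}:y\in\Gamma^\circ\}$.

\begin{lemma}\label{lem:closure}
For $\lambda\in\cmr$ one has
\begin{align}
 \{\{f,f'\},h\}\in\overline{\Gamma_0}
 &\iff (f,g')-(f',g)=(h,k')\ \text{ for all } y\in\Gamma^\circ,\label{eq:G0}\\
 \{h,f\}\in\overline{\gamma(\lambda)}
 &\iff (f,g'-\bar\lambda g)=(h,k')\ \text{ for all } y\in\Gamma^\circ.\label{eq:gam}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal L=\{(0,0,0,h'):h'\in\cH\}$. Then $\Gamma+\mathcal L=\Gamma_0\times\cH$
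and $(\Gamma+\mathcal L)^\omega=\Gamma\cap\mathcal L^\omega=\Gamma^\circ$. Hence
$\overline{\Gamma_0}\times\cH=(\Gamma^\circ)^\omega$, which is \eqref{eq:G0}.

By \eqref{eq:G0}, the right-hand side of \eqref{eq:gam} means that
$\{\{f,\lambda f\},h\}\in\overline{\Gamma_0}$. This clearly holds if
$\{h,f\}\in\overline{\gamma(\lambda)}$. Conversely, let $x_n\in\Gamma$ and
$(f_n,f_n',h_n)\to(f,\lambda f,h)$. By \eqref{eq:iso} there are $y_n\in\Gamma$ with
\[
 g_n'-\lambda g_n=f_n'-\lambda f_n,\qquad k_n'+\lambda k_n=0,
\]
and $y_n\to0$. The elements $\{h_n-k_n,f_n-g_n\}$ belong to $\gamma(\lambda)$ and
converge to $\{h,f\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
(i) By \eqref{eq:t}, the completion of $\dom\st_\lambda$ is the closed graph
$\overline{\gamma(\lambda)}$, and the natural map is $\{h,f\}\mapsto h$. By
\eqref{eq:gam} its kernel is isomorphic to
\[
 \mul\overline{\gamma(\lambda)}=\ran(A_0-\bar\lambda)^\perp=\ker(A_0^*-\lambda).
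\]

(ii) We claim that
\begin{equation}\label{eq:r}
\begin{split}
 \sr_\lambda[h]&=\inf\{\|f\|^2:\{h,f\}\in\overline{\gamma(\lambda)}\}\\
 &=\inf\{c\ge0:\ |(h,k')|^2\le c\,\|g'-\bar\lambda g\|^2
 \text{ for all }y\in\Gamma^\circ\},
\end{split}
\end{equation}
where $\inf\emptyset=\infty$. Every $\{h,f\}\in\overline{\gamma(\lambda)}$ is a norm
limit of elements of $\gamma(\lambda)$. If $h_n\to h$ and $\gamma(\lambda)h_n$ is
bounded, then every weak limit point $f$ of the latter sequence satisfies
$\{h,f\}\in\overline{\gamma(\lambda)}$. These two facts give the first equality. The
second follows from \eqref{eq:gam} and the Riesz representation theorem.

So $\dom\sr_\lambda=\dom\overline{\gamma(\lambda)}\subset\ran\overline{\Gamma_0}$. Since
$A_0$ is symmetric,
\begin{equation}\label{eq:sym}
 \|g\|+\|g'\|\le C_\lambda\|g'-\bar\lambda g\|,\qquad
 \|g'-\lambda g\|=\|g'-\bar\lambda g\|,\qquad \{g,g'\}\in A_0 .
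\end{equation}
If $h\in\ran\overline{\Gamma_0}$, then \eqref{eq:G0} and \eqref{eq:sym} show that the
last infimum in \eqref{eq:r} is finite. This proves (ii).

(iii) The equality $\sr_{\bar\lambda}=\sr_\lambda$ follows from \eqref{eq:r} and
\eqref{eq:sym}. Put $a=(\bar\mu-\bar\lambda)/(\lambda-\bar\lambda)$ and
$b=(\lambda-\bar\mu)/(\lambda-\bar\lambda)$. Then $|a|+|b|=c(\lambda,\mu)$ and
\[
 g'-\bar\mu g=a(g'-\lambda g)+b(g'-\bar\lambda g).
\]
Hence $\|g'-\bar\mu g\|\le c(\lambda,\mu)\|g'-\bar\lambda g\|$ on $A_0$, and
\eqref{eq:r} gives the inequality. For the scalar function
$M(\lambda)=(t-\lambda)^{-1}$, $t\in\dR$, one has
\[
 \frac{\sr_\lambda[1]}{\sr_\mu[1]}=\frac{|t-\bar\mu|^2}{|t-\lambda|^2}
 =\Bigl|a+b\,\frac{t-\bar\lambda}{t-\lambda}\Bigr|^2 .
\]
The supremum over $t$ is $(|a|+|b|)^2$, so the constant is sharp.

(iv) The relation $T=\{\{g'-\bar\lambda g,k'\}:y\in\Gamma^\circ\}$ is closed by
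\eqref{eq:sym}, and $T^*=\overline{\gamma(\lambda)}$ by \eqref{eq:gam}. By
\eqref{eq:sym}, $A_0$ is closed if and only if $\dom T=\ran(A_0-\bar\lambda)$ is closed.
By the closed range theorem for relations this holds if and only if $\dom T^*$ is
closed. The latter means that the operator part of $T^*$ is bounded, and by
\eqref{eq:r} this is the boundedness of $\sr_\lambda$.
\end{proof}

\section{Renormalizations of Nevanlinna families}\label{sec:ren}

\subsection{A change of coordinates}
Fix a selfadjoint relation $B$ in a Hilbert space $\sG$, with $R$ and $N$ as in
\eqref{eq:N}. Every $\{f,f'\}\in\sG^2$ has a unique decomposition
\[
 \{f,f'\}=\{b,b'\}+\{\varphi,i\varphi\},\qquad \{b,b'\}\in B,\quad \varphi\in\sG,
\]
namely with $b=R(i)(f'-if)$. Define
\[
 W\{f,f'\}=\{\varphi,\varphi'\},\qquad \varphi'=b'+ib+i\varphi .
\]
Below we also write $W\{g,g'\}=\{\psi,\psi'\}$.

\begin{lemma}\label{lem:W}
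The map $W$ is a bounded bijection of $\sG^2$ with $WB=\{0\}\times\sG$. For
$\lambda\in\cmr$ it maps the graph of $\lambda I$ onto the graph of $N(\lambda)$.
Moreover,
\begin{gather}
 (f',g)-(f,g')=(\varphi',\psi)-(\varphi,\psi'),\label{eq:WGreen}\\
 (\varphi'-N(\lambda)\varphi,\psi)
 =\bigl(f'-\lambda f,\ g-R(\bar\lambda)(g'-\bar\lambda g)\bigr).\label{eq:WN}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion holds because $\{b,b'\}\mapsto b'+ib$ maps $B$ bijectively onto
$\sG$. It suffices to check \eqref{eq:WGreen} when each argument lies in $B$ or in the
graph of $iI$. If both lie in $B$, both sides vanish. On the graph of $iI$ the map $W$
is the identity. If $\{f,f'\}\in B$ and $g'=ig$, both sides equal $(f'+if,g)$. The
remaining case follows by skew symmetry.

Given $\varphi$, put $b=(\lambda-i)R(\lambda)\varphi$ and
$b'=\lambda b+(\lambda-i)\varphi$. Then $\{b,b'\}\in B$, and
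$\{b,b'\}+\{\varphi,i\varphi\}=\{f,\lambda f\}$ with
$f=(I+(\lambda-i)R(\lambda))\varphi$. Also
$\varphi'=\lambda\varphi+(\lambda+i)b=N(\lambda)\varphi$. The operator
$I+(\lambda-i)R(\lambda)$ is bijective, so the statement on graphs follows.

Finally, put $g_0=g-R(\bar\lambda)(g'-\bar\lambda g)$. Then
$\{g,g'\}-\{g_0,\bar\lambda g_0\}\in B$, and therefore
$W\{g_0,\bar\lambda g_0\}=\{\psi,N(\bar\lambda)\psi\}$. Applying \eqref{eq:WGreen} to
$\{f,f'\}$ and $\{g_0,\bar\lambda g_0\}$ gives \eqref{eq:WN}.
\end{proof}

For $x\in\sG^2\times\cH^2$ put
\[
 jx=(\varphi,h),\qquad j'x=(-\varphi',h').
\]
Then $x\mapsto\{jx,j'x\}$ is a homeomorphism onto $(\sG\oplus\cH)^2$, and
\begin{gather}
 (j'x,jy)-(jx,j'y)=-\omega(x,y),\label{eq:j}\\
 jx=0\iff h=0\ \text{ and }\ \{f,f'\}\in B .\label{eq:kerj}
\end{gather}
Let $\cK$ be a closed subspace of $\sG\oplus\cH$. Let $C:\cK\to\sG$ and $G:\cK\to\cH$
be the coordinate maps, and put $M_0=C^*N(\cdot)C$. Since $C^*C+G^*G=I$, condition (b)
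of Definition \ref{def:ren} holds.

Conversely, all data $\{\cK,G,M_0\}$ satisfying (b) arise in this way. Indeed, write
$M_0=C^*N(\cdot)C$ as in Section \ref{sec:prel}. Then $C^*C=I-G^*G$, so that
$u\mapsto(Cu,Gu)$ embeds $\cK$ isometrically in $\sG\oplus\cH$.

\begin{lemma}\label{lem:E}
Let $E$ be a densely defined symmetric operator in $\cK\subset\sG\oplus\cH$, and let
\[
 \Gamma_E=\{x\in\sG^2\times\cH^2:\ jx\in\dom E,\ P_\cK\,j'x=Ejx\}.
\]
Then $\Gamma_E$ is isometric, $j\Gamma_E=\dom E$, and the Weyl family of $\Gamma_E$ is
$G^{-*}(E+M_0(\lambda))G^{-1}$. The relation $\Gamma_E$ is closed, maximal isometric,
or unitary if and only if $E$ is closed, maximal symmetric, or selfadjoint,
respectively.
\end{lemma}

\begin{proof}
The map $x\mapsto\{jx,j'x\}$ takes $\Gamma_E$ onto $E\oplus(\{0\}\times\cK^\perp)$, and
the second summand is selfadjoint in $\cK^\perp$. Together with \eqref{eq:j} this gives
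everything except the Weyl family.

By Lemma \ref{lem:W}, the elements with $f'=\lambda f$ are those with
$\varphi'=N(\lambda)\varphi$, where $\varphi$ is arbitrary. Such an element belongs to
$\Gamma_E$ if and only if $u=(\varphi,h)\in\dom E$ and
$Eu=G^*h'-C^*N(\lambda)Cu$. Since $h=Gu$, the claim follows.
\end{proof}

\subsection{The parametrization}

\begin{proof}[Proof of Theorem \ref{th:B}]
The argument has six steps.

\smallskip
\textbf{1.} \emph{A selfadjoint extension of $A_0$ produces a renormalization.}
Let $B\supset A_0$ be selfadjoint in $\sG=\sH\oplus\sH'$. Regard $\Gamma$ as a subspace
of $\sG^2\times\cH^2$ and put
\begin{equation}\label{eq:KE}
 \cK=\overline{j\Gamma},\qquad E=\{\{jx,P_\cK\,j'x\}:x\in\Gamma\}.
\end{equation}
By \eqref{eq:j} the relation $E$ is symmetric. It is densely defined, so it is an
operator. If $x\in\Gamma$ and $Gjx=h=0$, then $\{f,f'\}\in A_0\subset B$, whence
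$jx=0$. Thus $\ker G\cap\dom E=\{0\}$, and clearly $G(\dom E)=\ran\Gamma_0$.

We claim that
\begin{equation}\label{eq:GS}
 \Gamma_E=\Gamma\oplus S,\qquad S=B\cap(\sH')^2 .
\end{equation}
By definition $\Gamma_E=\Gamma+\mathcal Z$, where
$\mathcal Z=\{z:jz=0,\ j'z\perp\cK\}$. In view of \eqref{eq:j},
\[
 \mathcal Z=\{z:\ jz=0,\ \omega(z,y)=0\text{ for all }y\in\Gamma\}.
\]
In particular, $S\subset\mathcal Z$. Let $z\in\mathcal Z$, and write $z=z_1+z_2$ with
$z_1\in\sH^2\times\cH^2$ and $z_2\in(\sH')^2$. Since $\Gamma$ is unitary over $\sH$, we
have $z_1\in\Gamma$. The $h$-component of $z_1$ vanishes, so $jz_1=0$ as above. Hence
$jz_2=0$, that is, $z_2\in S$. This proves \eqref{eq:GS}.

Consequently $\Gamma_E$ is closed and has Weyl family $M$. By Lemma \ref{lem:E}, $E$ is
closed and $\{\cK,G,E,M_0\}$ is a renormalization of $M$. For $x,y\in\Gamma$,
\[
 \sm_\lambda[h,k]=(j'x,jy)+(N(\lambda)\varphi,\psi)
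 =(h',k)-(\varphi'-N(\lambda)\varphi,\psi).
\]
By \eqref{eq:WN} this is \eqref{eq:param} with $\bR(\lambda)=P_\sH R(\lambda)|_\sH$.
Every symmetric relation has a selfadjoint extension in some larger space, so
renormalizations exist.

\smallskip
\textbf{2.} \emph{Every renormalization arises in this way.}
Given $\{\cK,G,E,M_0\}$, choose $\sG$ and $B$ and embed $\cK$ in $\sG\oplus\cH$ as
explained before Lemma \ref{lem:E}. Then $\Gamma_E$ is closed and isometric, with Weyl
family $M$. Apply Lemma \ref{lem:split} to $\Gamma_E$ and to $\Gamma$, and identify the
two minimal pairs. This gives
\[
 \Gamma_E=\Gamma''\oplus S,\qquad \Gamma=\Gamma''\oplus S_0,
\]
where $S_0$ is selfadjoint in a subspace $\sH_0$ of $\sH$.

Replace $\sG$ and $B$ by $\sG\oplus\sH_0$ and $B\oplus S_0$, keeping $\cK$. This does
not change $G$, $E$ or $M_0$, and it replaces $\Gamma_E$ by $\Gamma_E\oplus S_0$. We may
therefore assume that $\sH\subset\sG$ and $\Gamma_E=\Gamma\oplus S$.

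If $x\in\Gamma_E$ and $h=0$, then $jx\in\ker G\cap\dom E=\{0\}$. For $x\in\Gamma$ this
gives $A_0\subset B$, by \eqref{eq:kerj}. For $x\in S$ it gives $jS=\{0\}$, so that
$\dom E=j\Gamma_E=j\Gamma$. Hence $\cK$ and $E$ are given by \eqref{eq:KE}.

\smallskip
\textbf{3.} \emph{The correspondence is bijective.}
By \eqref{eq:iso}, the vectors $f'-\lambda f$ and $g'-\bar\lambda g$ in
\eqref{eq:param} run independently through $\sH$. So $\bR$ and $\sm$ determine each
other. Equivalent renormalizations have the same forms $\sm_\lambda$.

Conversely, suppose that two renormalizations have the same forms. Define
$V:\dom E\to\dom E'$ by $G'Vu=Gu$. By (b), for $u,v\in\dom E$,
\[
 \|u\|^2=\|Gu\|^2+\IM\sm_i[Gu,Gu],\qquad
 2(Eu,v)=\sm_i[Gu,Gv]+\sm_{-i}[Gu,Gv].
\]
Hence $V$ extends to a unitary operator with $G'V=G$ and $E'V=VE$. The equality of the
forms then gives $M_0'(\lambda)V=VM_0(\lambda)$. This proves (i).

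\smallskip
\textbf{4.} \emph{Proof of} (ii).
If $\bR$ is canonical, take $\sH'=\{0\}$ in Step 1. Then $\Gamma_E=\Gamma$, and $E$ is
selfadjoint by Lemma \ref{lem:E}. Conversely, if $E$ is selfadjoint, then
$\Gamma\oplus S$ is unitary, so $S\subset B$ is selfadjoint in $\sH'$. Therefore $\sH'$
reduces $B$, and $\bR$ is canonical.

\smallskip
\textbf{5.} \emph{Proof of} (iii).
Put $\cD_\pm=\{u\in\dom E:(E\pm i)u\in\ran G^*\}$. By (b), the equation
$(E+M_0(\pm i))u=G^*h'$ is equivalent to
\[
 (E\pm i)u=G^*(h'\pm iGu).
\]
Hence $G\cD_\pm=\dom M(\pm i)$. Since $\ran(M(\pm i)\pm i)=\cH$, we also get
$(E\pm i)\cD_\pm=\ran G^*$. In particular, both subspaces
$\ker(E^*\pm i)=\ran(E\mp i)^\perp$ are contained in $\ker G$.

Next we show that
\begin{equation}\label{eq:dec}
 \cK=\overline{\cD_\pm}\oplus\ker(E^*\pm i).
\end{equation}
Consider the upper sign; the lower one is symmetric. If $u\in\cD_+$ and
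$v\in\ker(E^*+i)\subset\ker G$, then
\[
 0=((E+i)u,v)=(u,-2iv).
\]
So $\overline{\cD_+}$ lies in the closed subspace $\ran(E-i)$. If $w\in\dom E$ and
$(E-i)w\perp\cD_+$, then $w\perp(E+i)\cD_+=\ran G^*$. Thus
$w\in\ker G\cap\dom E=\{0\}$. Hence $\overline{\cD_+}=\ran(E-i)$, which proves
\eqref{eq:dec}.

For $u\in\cD_\pm$, conditions (b) and (c) give $\st_{\pm i}[Gu]=\|u\|^2-\|Gu\|^2$. So
$\overline{\cD_\pm}$ is the completion of $\dom\st_{\pm i}$, and the natural map is the
restriction of $G$. By Theorem \ref{th:A}, this restriction has range
$\ran\overline{\Gamma_0}$ and a kernel of dimension $n_\pm(A_0)$. The second summand in
\eqref{eq:dec} lies in $\ker G$ and has dimension $n_\mp(E)$. This proves (iii).

\smallskip
\textbf{6.} \emph{Proof of} (iv).
The lower bound is contained in \eqref{eq:index}. Let $B_1$ be a maximal symmetric
extension of $A_0$ in $\sH$, and let $\sH'$ be a second copy of $\sH$. The relation
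$B_1\oplus(-B_1)$ has equal deficiency indices. Let $B$ be a selfadjoint extension of it
in $\sH\oplus\sH'$. Then $S\supset-B_1$ in \eqref{eq:GS}, so $S$ is maximal symmetric.

Since $\Gamma$ is unitary over $\sH$, every isometric extension of $\Gamma\oplus S$ has
the form $\Gamma\oplus S'$ with a symmetric $S'\supset S$. Therefore $\Gamma_E$ is
maximal isometric and $E$ is maximal symmetric. One of the numbers $n_\pm(E)$ vanishes,
and \eqref{eq:index} shows that the lower bound is attained.
\end{proof}

\subsection{Uniqueness and the selfadjoint case}

\begin{lemma}\label{lem:F}
Let $\{\cK,G,E,M_0\}$ be a renormalization of $M$ with $E=E^*$. For $\lambda\in\cmr$ put
\[
 \cD_\lambda=\{u\in\dom E:(E+M_0(\lambda))u\in\ran G^*\}.
\]
Then $\cD_\lambda$ is dense in $\cK$, $G\cD_\lambda=\dom M(\lambda)$, and
$\st_\lambda[Gu]+\|Gu\|^2$ is equivalent to $\|u\|^2$ on $\cD_\lambda$. If $G$ is
injective, then $\overline{G^*M(\lambda)G}=E+M_0(\lambda)$.
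\end{lemma}

\begin{proof}
The equality $G\cD_\lambda=\dom M(\lambda)$ is part of (c). The function
$L(\lambda)=M_0(\lambda)+\lambda G^*G$ belongs to $\cR[\cK]$, and $L(i)=iI$. By the
scalar Harnack inequality, $\IM L(\lambda)/\IM\lambda$ is uniformly positive. For
$u\in\cD_\lambda$ its quadratic form equals $\st_\lambda[Gu]+\|Gu\|^2$, which gives the
equivalence of norms.

Uniform positivity and $E=E^*$ imply that $F(\lambda)=E+L(\lambda)$ is boundedly
invertible, with $F(\lambda)^*=F(\bar\lambda)$. Moreover,
$\cD_\lambda=F(\lambda)^{-1}\ran G^*$. If $v\perp\cD_\lambda$, then
$F(\bar\lambda)^{-1}v\in\ker G\cap\dom E=\{0\}$. So $\cD_\lambda$ is dense.

Let $G$ be injective. By (c), $G^*M(\lambda)G$ is the restriction of $E+M_0(\lambda)$
to $\cD_\lambda$. Since $F(\lambda)\cD_\lambda=\ran G^*$ is dense, $\cD_\lambda$ is a
core for $F(\lambda)$, and hence for $E+M_0(\lambda)$.
\end{proof}

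\begin{proof}[Proof of Corollary \ref{cor:C}]
Realize $M$ by a unitary boundary pair. By Theorem \ref{th:A},
$s(\st_\lambda)=n_\pm(A_0)$ for $\lambda\in\dC_\pm$.

(i) If one deficiency index of $A_0$ vanishes, then
$\bR(\lambda)=(\overline{A_0}-\lambda)^{-1}$ in one half-plane. Since
$\bR(\bar\lambda)=\bR(\lambda)^*$, the generalized resolvent is unique. Otherwise choose
unit vectors $e_\pm\in\ker(A_0^*\mp i)$. For $|\zeta|=1$ the span of $A_0$ and
$\{e_++\zeta e_-,\,ie_+-i\zeta e_-\}$ is symmetric. Any generalized resolvent of this
span satisfies $-2i\bR(i)e_-=\bar\zeta e_++e_-$, so different $\zeta$ give different
$\bR$. Now apply Theorem \ref{th:B}(i).

(ii) Canonical resolvents exist exactly when $n_+(A_0)=n_-(A_0)$. The assertions follow
from Theorem \ref{th:B}(ii), \eqref{eq:index} and Lemma \ref{lem:F}.

(iii) If $G$ is injective, then \eqref{eq:index} gives $n_\pm(A_0)=n_\pm(E)=0$.
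Conversely, if $n_\pm(A_0)=0$, then the renormalization is unique by (i), and $G$ is
injective by Theorem \ref{th:B}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Take the renormalization from Corollary \ref{cor:C}(iii). Then $E=E^*$, $G$ is injective
and $\ran G=\dom\overline{\st_i}=\ran G_1$. By the closed graph theorem $G_1=GT$, where
$T:\cK_1\to\cK$ is bounded and boundedly invertible. Lemma \ref{lem:F} gives
\[
 \overline{G_1^*M(\lambda)G_1}=T^*ET+T^*M_0(\lambda)T ,
\]
which is the first assertion.

For the converse we may assume (b), by \eqref{eq:norm}. By Lemma \ref{lem:E}, the
relation $\Gamma_E$ is unitary and its Weyl family is \eqref{eq:rep}. So this is a
Nevanlinna family which has a renormalization with injective $G$. Corollary
\ref{cor:C}(iii) and Theorems \ref{th:A} and \ref{th:B}(iii) complete the proof.
\end{proof}

The renormalized function $\widetilde M(\lambda)$ of \cite[Theorem 5.31]{DHM17} is, for
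$\lambda\in\dC_+$, a dissipative extension of $\overline{G^*M(\lambda)G}$. By Theorem
\ref{th:D} the latter operator is maximal dissipative, so the two coincide. The same
argument applies in $\dC_-$. Thus $\widetilde M$ is a Nevanlinna function, and the two
symmetric operators $E_0\subset E$ in that theorem are equal and selfadjoint.

\section{Applications to planar Laplacians}\label{sec:lap}

\subsection{Dirichlet data on arcs}
Let $Q\subset\dR^2$ be a bounded domain with smooth boundary. Let $\Sigma\ne\emptyset$
be a finite disjoint union of components of $\partial Q$, closed subarcs of
$\partial Q$, and closed line segments in $Q$. Let $p_1,\dots,p_m$ be the endpoints of
the subarcs and segments. We assume that $\partial Q$ is straight near each
$p_l\in\partial Q$. The trace map $\tau:H^1(Q)\to L^q(\Sigma)$ is bounded for every
$q<\infty$.

Put $\sH=L^2(Q)$ and $\cH=L^2(\Sigma)$. Let $\Gamma$ consist of all
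$(f,f',\tau f,h')\in\sH^2\times\cH^2$ such that $f\in H^1(Q)$ and
\begin{equation}\label{eq:weak}
 (\nabla f,\nabla v)=(f',v)-(h',\tau v),\qquad v\in H^1(Q).
\end{equation}
The main transform of $\Gamma$ is associated with the closed nonnegative form
$(v,\tau v)\mapsto\|\nabla v\|^2$ in $\sH\oplus\cH$, so it is selfadjoint. As
$\ran\tau$ is dense, $\Gamma$ is single-valued and defines a unitary boundary triple.
Here $-M(\lambda)$ is the Dirichlet-to-Neumann map on $\Sigma$, with the Neumann
condition imposed on $\partial Q\setminus\Sigma$.

We use the following classical regularity result, see \cite{Ko67} and
\cite[Chapter 2]{Gr92}. Let $w\in H^1$ and $\Delta w\in L^2$ in a half-disc
$\{r<2\rho,\ 0<\theta<\pi\}$. Suppose that $w$ vanishes on $\theta=0$ and satisfies the
weak Neumann condition on $\theta=\pi$. Then, for some $c\in\dC$,
\begin{equation}\label{eq:sing}
 w-c\,r^{1/2}\sin(\theta/2)\in H^2(\{r<\rho,\ 0<\theta<\pi\}).
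\end{equation}
That such singularities produce deficiency indices goes back to Birman and Skvortsov
\cite{BS62}.

\begin{theorem}\label{th:lap}
For the triple \eqref{eq:weak} the operator $A_0$ is closed and $n_\pm(A_0)=m$.
Consequently, for every $\lambda\in\cmr$ the form $\st_\lambda$ has singular rank $m$,
while $\sr_\lambda$ is bounded and defined on all of $L^2(\Sigma)$. The Weyl function
has a renormalization with $E=E^*$ and $\dim\ker G=m$.
\end{theorem}

\begin{proof}
Let $H$ be the selfadjoint operator in $L^2(Q)$ associated with the form
$\|\nabla v\|^2$ on $\ker\tau$. By \eqref{eq:weak}, $A_0\subset H$. A function
$f\in\dom H$ belongs to $\dom A_0$ if and only if
\begin{equation}\label{eq:nu}
 (\nabla f,\nabla v)-(Hf,v)=\int_\Sigma\nu\,\overline{\tau v},\qquad v\in H^1(Q),
\end{equation}
for some $\nu\in L^2(\Sigma)$.

Near $p_l$ take polar coordinates in which $\Sigma$ is the ray $\theta=0$. Here
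$0<\theta<\pi$ if $p_l\in\partial Q$, and $0<\theta<2\pi$ otherwise. Put
$s_l=\chi(r)r^{1/2}\sin(\theta/2)$, where $\chi$ is a smooth cutoff with small support
which equals $1$ near $0$. Then $s_l\in\ker\tau$, and $\Delta s_l\in L^2$ off $\Sigma$.
Integration by parts shows that $s_l\in\dom H$ and that \eqref{eq:nu} holds for $s_l$
with
\[
 \nu=\nu_l=-\kappa_l\,\chi(r)\,r^{-1/2},
\]
where $\kappa_l=1/2$ if $p_l\in\partial Q$ and $\kappa_l=1$ otherwise. The identity is
first obtained for smooth $v$ and extends to $H^1(Q)$ because
$\nu_l\in L^{3/2}(\Sigma)$. Note that $\nu_l\notin L^2(\Sigma)$.

Let $f\in\dom H$. Away from the endpoints, $f$ is of class $H^2$ up to $\partial Q$ and
up to either side of $\Sigma$. Near $p_l\in\partial Q$, \eqref{eq:sing} applies. Near
$p_l\in Q$, split $f$ into its even and odd parts with respect to the line containing
the segment. The even part satisfies the hypotheses of \eqref{eq:sing}. The odd part
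vanishes on that line, so it is of class $H^2$ in each half-disc.

Hence $f=w+\sum_lc_ls_l$, where $w\in\dom H$ is piecewise of class $H^2$. By Green's
formula, $w$ satisfies \eqref{eq:nu} with some $\nu\in L^2(\Sigma)$; the boundary terms
outside $\Sigma$ vanish because $w\in\dom H$. So $w\in\dom A_0$. No nontrivial linear
combination of the $\nu_l$ is square integrable. Therefore $A_0$ has codimension $m$ in
the graph of $H$.

Being a continuous linear image of the Hilbert space $\Gamma^\circ$ and having finite
codimension in $H$, the subspace $A_0$ is closed. It follows that $n_\pm(A_0)=m$. The
other assertions follow from Theorem \ref{th:A} and Corollary \ref{cor:C}, since the
maximal dissipative operator $M(i)$ is densely defined.
\end{proof}

\subsection{The Zaremba problem and slit domains}

\begin{example}
Let $\Sigma$ be a single subarc of $\partial Q$, so that $m=2$. This boundary pair was
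studied by Post \cite{Po16}, who showed that it is not elliptically regular. By the
regularity theory for the Neumann problem with $L^2$ data, $A_0$ is $-\Delta$ on
\[
 \{f\in H^{3/2}(Q):\ \Delta f\in L^2(Q),\ f|_\Sigma=0,\
 \partial_nf|_{\partial Q\setminus\Sigma}=0\}.
\]
In \cite[Proposition 7.8(iii)]{DHM17} this operator is asserted to be essentially
selfadjoint. By Theorem \ref{th:lap} its deficiency indices are $(2,2)$. The argument
there uses that an $L^2$ solution satisfying the mixed boundary conditions belongs to
the domain of the Zaremba Laplacian. This fails for solutions which behave like
$r^{-1/2}\sin(\theta/2)$ at an endpoint. So the example lies outside the
$ES$-generalized class, but it is covered by Theorems \ref{th:A} and \ref{th:B}.
\end{example}

\begin{example}
Let $J$ be a union of $n\ge1$ disjoint closed segments in $Q$. Put $\Omega=Q\setminus J$
and $\Sigma=\partial\Omega=\partial Q\cup J$. A function in
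$H^1(\Omega)\cap C(\overline\Omega)$ has no jump across $J$. Hence the closure of this
space in $H^1(\Omega)$ is $H^1(Q)$, and each element of the closure has the trace
$\tau f$. Thus \cite[Assumption 7.14]{DHM17} holds, and the boundary pair of
\cite[Proposition 7.15]{DHM17} is \eqref{eq:weak}.

It is asked in \cite[Remark 7.17]{DHM17} whether $A_0$ is always the Dirichlet Laplacian
of $\Omega$. By Theorem \ref{th:lap} the answer is negative: here $A_0$ is closed with
deficiency indices $(2n,2n)$.
\end{example}

\end{document}
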